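\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Kr}{\mathcal{K}_\varrho}
\newcommand{\Fr}{\mathcal{F}_\varrho}
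\newcommand{\cut}{\mathord{\upharpoonright}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\cspan}{\overline{\operatorname{span}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand\qedsymbol{$\blacksquare$}

\begin{document}
\title[Norming M-bases and semi-Eberlein compacta]{Norming Markushevich bases, semi-Eberlein compacta,\\ and Godefroy's problem for $C(K)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Russo and Somaglia proved that $C([0,\omega_1])$ embeds in no Banach space with a norming Markushevich basis (M-basis). We show that it does not even embed in $C(K)$ for a semi-Eberlein compactum $K$. We then prove that, for scattered $K$, the space $C(K)$ has a $1$-norming M-basis exactly when $K$ is semi-Eberlein. This answers Godefroy's problem for $C(K)$ spaces in the negative, in ZFC. We also find the optimal substitute for the conjectured statement: an Asplund space with a norming M-basis is generated by $\omega_1$ weakly compact sets, and every Asplund space so generated is a quotient of an Asplund space with a $1$-norming M-basis. Finally, we determine the compact trees $T$ for which $C(T)$ has, or embeds in a space with, a norming M-basis, and we compute the best norming constant.
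\end{abstract}
\maketitle

\section{Introduction}
A \emph{Markushevich basis} (M-basis) of a Banach space $X$ is a biorthogonal system $\{e_\alpha;\p_\alpha\}_{\alpha\in\Gamma}$ whose vectors span a dense subspace and whose functionals separate points. It is \emph{$\lambda$-norming}, where $0<\lambda\leq1$, if $N=\Span\{\p_\alpha\}_{\alpha\in\Gamma}$ is a $\lambda$-norming subspace, that is,
$$\lambda\|x\|\leq\sup\{|\langle\p,x\rangle|\colon\p\in N,\ \|\p\|\leq1\}\qquad(x\in X),$$
and it is \emph{norming} if this holds for some $\lambda$. Every separable space has a $1$-norming M-basis. In the non-separable theory, two long-standing questions linked the notion to weakly compactly generated (WCG) spaces. John and Zizler \cite{JZ} asked if all WCG spaces have norming M-bases, and H\'ajek \cite{Hajek} showed that they do not. Godefroy asked if an Asplund space with a norming M-basis is WCG, and a counterexample was found by H\'ajek, Russo, Somaglia, and Todor\v{c}evi\'c \cite{HRST}.

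The latter example is a subspace of $C(\Kr)$, for a scattered compactum $\Kr$ that is not Eberlein. The question stayed open for $C(K)$ spaces themselves, where it takes the following form, see \cite[Problem 1.1]{RS} and the survey \cite{HR}.

\begin{problem}[Godefroy]\label{pb: G}
If $K$ is a scattered compactum and $C(K)$ admits a norming M-basis, is $K$ necessarily Eberlein?
\end{problem}

The answer is positive for adequate compacta \cite[\S5]{HRST}, for trees \cite{RS}, and when the Szlenk index is countable \cite[\S4]{HR}. The approach of Russo and Somaglia rests on their main result \cite[Theorem A]{RS}, which extends a theorem of Alexandrov and Plichko \cite{AP}: no Banach space with a norming M-basis contains $C([0,\omega_1])$. We first show that this obstruction needs neither biorthogonality nor any linear structure on the coordinates. Following Kubi\'s and Leiderman \cite{KL}, a compact space is \emph{semi-Eberlein} if it is homeomorphic to some $K\subseteq[-1,1]^\Gamma$ in which $K\cap c_0(\Gamma)$ is dense.

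\begin{mainth}\label{th: A}
If $K$ is semi-Eberlein, then $C([0,\omega_1])$ does not embed isomorphically in $C(K)$.
\end{mainth}

Every space with a norming M-basis embeds in such a $C(K)$, so this contains \cite[Theorem A]{RS}. It covers strictly more spaces, as Example \ref{ex: dyadic} shows. It also implies that the dual ball of $C([0,\omega_1])$ is not semi-Eberlein, which was asked in \cite[Problem 7.4(3)]{HR}. The proof is in Section \ref{sec: omega1}.

For scattered compacta, the same class describes precisely when a $1$-norming M-basis exists. This settles Problem \ref{pb: G}.

\begin{mainth}\label{th: B}
Let $K$ be a scattered compactum. Then $C(K)$ has a $1$-norming M-basis if and only if $K$ is semi-Eberlein. In particular, $C(\Kr)$ has a $1$-norming M-basis, and the answer to Problem \ref{pb: G} is negative.
\end{mainth}

In Section \ref{sec: Asplund} we derive this from a characterisation of all Asplund spaces with a $\lambda$-norming M-basis (Theorem \ref{th: Asplund}). For $C(\Kr)$ we also write down a basis explicitly (Example \ref{ex: Kr}). It follows that the dual ball of $C(\Kr)$ is semi-Eberlein, which answers the other half of \cite[Problem 7.4(3)]{HR}.

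One would now like to know how badly Godefroy's conjecture can fail. Section \ref{sec: quotients} shows that it fails by exactly one cardinal, and that no further restriction is inherited by quotients or by closed subsets.

\begin{mainth}\label{th: C}
For a Banach space $Y$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $Y$ is isometric to a quotient of an Asplund space with a $1$-norming M-basis;
\item $Y$ is isomorphic to a quotient of an Asplund Plichko space;
\item $Y$ is Asplund and it is the closed linear span of at most $\omega_1$ weakly compact sets.
\end{enumerate}
A compactum $L$ embeds in a scattered compactum $K$ such that $C(K)$ has a norming (equivalently, a $1$-norming) M-basis if and only if $L$ is scattered and embeds in a product of $\omega_1$ Eberlein compacta.
\end{mainth}

For instance, every scattered compactum of weight $\omega_1$ lies inside a counterexample to Problem \ref{pb: G}, whereas $[0,\omega_2]$ lies inside none.

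Our last result concerns compact trees with the coarse wedge topology. By \cite[Theorem B]{RS}, if the height of $T$ exceeds $\omega_1$ then $C(T)$ embeds in no space with a norming M-basis, and \cite[Problem 5.16]{RS} asks whether $C(T)$ has such a basis in all the remaining cases. In Section \ref{sec: trees} we attach to each compact tree an order-theoretic invariant $n(T)\in\{0,1,\dots,\infty\}$ that decides the matter.

\begin{mainth}\label{th: D}
For a compact tree $T$ and $0<\lambda\leq1$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $C(T)$ has a $\lambda$-norming M-basis;
\item $C(T)$ embeds isometrically in a space with a $\lambda$-norming M-basis;
\item $n(T)<\infty$ and $\lambda\leq 1/(2n(T)+1)$.
\end{enumerate}
If $n(T)=\infty$, then $C(T)$ embeds isomorphically in no space with a norming M-basis.
\end{mainth}

Every value of $n(T)$ occurs among trees of countable height. In particular, \cite[Problem 5.16]{RS} has a negative answer, witnessed by the full dyadic tree of height $\omega^2+1$.

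\section{Preliminaries}\label{sec: prelim}
Banach spaces are real and compact spaces are Hausdorff. The space $\R^\Gamma$ carries the product topology. For $x\in\R^\Gamma$ we put $\supp x=\{\gamma\colon x(\gamma)\neq0\}$, and $x\cut_A$ is the vector that equals $x$ on $A$ and $0$ elsewhere. \emph{Eberlein} compacta are, up to homeomorphism, the pointwise compact subsets of the spaces $c_0(\Gamma)$. Scattered compacta are stable under finite products and continuous images, and the metrisable ones are countable. The space $C(K)$ is Asplund if and only if $K$ is scattered.

A metric \emph{fragments} a compactum if each nonempty subset has nonempty relatively open subsets of arbitrarily small diameter. If $X$ is Asplund, the dual norm fragments $(B_{X^*},w^*)$, see \cite[\S I.5]{DGZ}.

A \emph{generating family} of $X$ is a family $\{x_\gamma\}_{\gamma\in\Gamma}\subseteq B_X$ with dense linear span; zero vectors and repetitions are allowed. It defines a contraction
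$$\ev\colon X^*\to\ell_\infty(\Gamma),\qquad \ev\p=(\langle\p,x_\gamma\rangle)_{\gamma\in\Gamma},$$
which embeds $(B_{X^*},w^*)$ homeomorphically in $[-1,1]^\Gamma$. We write $\supp\p$ for $\supp(\ev\p)$. A family is \emph{weakly null} if $\ev\p\in c_0(\Gamma)$ for all $\p$; together with $0$, it then forms a weakly compact set. Every WCG space has a weakly null generating family, by the Amir--Lindenstrauss theorem \cite[Theorem 6.9]{HMVZ}. A space is \emph{Plichko} if, for some generating family, the countably supported functionals form a norming subspace \cite{Kalenda}. Spaces with a norming M-basis are Plichko.

If $N\subseteq X^*$ is a $\lambda$-norming subspace, let $K_N$ be the $w^*$-closure of $N\cap B_{X^*}$. Then $X$ embeds isomorphically in $C(K_N)$, and $\lambda B_{X^*}\subseteq K_N$ by the Hahn--Banach theorem. When $N$ is spanned by the functionals of an M-basis with normalised vectors, the map $\ev$ shows that $K_N$ is semi-Eberlein.

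We shall need the following compactum. Subsets of $\omega_1$ are identified with points of $\{0,1\}^{\omega_1}$.

\begin{theorem}[{\cite[Theorem B]{HRST}}]\label{th: HRST}
There is a family $\Fr$ of finite subsets of $\omega_1$ whose closure $\Kr$ is scattered and contains $[0,\alpha)$ for every $\alpha\leq\omega_1$.
\end{theorem}

Thus $\Kr$ is semi-Eberlein. It is not Eberlein, because it contains a copy of $[0,\omega_1]$.\smallskip

Closing-off arguments will be phrased as follows. Let $\Phi$ assign to each finite $F\subseteq\Gamma$ a set $\Phi(F)\subseteq\Gamma$ of cardinality at most $\kappa$, where $\kappa=\omega$ unless we say otherwise. A set $A\subseteq\Gamma$ is \emph{$\Phi$-closed} if $\Phi(F)\subseteq A$ for all finite $F\subseteq A$. Unions of nonempty chains of $\Phi$-closed sets are $\Phi$-closed, and every set $A$ lies in a $\Phi$-closed set of cardinality at most $\max\{|A|,\kappa\}$. A $\Phi$-closed set $A$ with $|A|>\kappa$ has a \emph{filtration}: a continuous increasing chain $(A_\xi)_{\xi<|A|}$ of $\Phi$-closed sets of cardinality less than $|A|$, with union $A$. The next lemma is well known, see \cite[Lemma 1.2]{AMN}.

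\begin{lemma}\label{lem: retraction}
Let $K\subseteq\R^\Gamma$ be a compact set in which the countably supported points are dense. Then there is $\Phi$ such that $x\cut_A\in K$ whenever $x\in K$ and $A$ is $\Phi$-closed.
\end{lemma}
\begin{proof}
For finite $F$, take a countable set $E_F$ of countably supported points of $K$ whose projection to $\R^F$ is dense in that of $K$. Let $\Phi(F)$ be the union of their supports. If $A$ is $\Phi$-closed, then $x\cut_A$ is in the closure of $\bigcup\{E_F\colon F\subseteq A\text{ finite}\}$.
\end{proof}

Markushevich's theorem \cite[Theorem 4.59]{FHHMZ} says that, given a linearly dense sequence in a Banach space and a sequence of functionals separating its points, there is an M-basis whose vectors and functionals have the same linear spans as these two sequences. We extend it by the usual transfinite decomposition (compare \cite{JZ}), keeping track of the functionals.

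\begin{lemma}\label{lem: basis}
Let $\{x_\gamma\}_{\gamma\in\Gamma}$ be a generating family of $X$ and let $N\subseteq X^*$ be a norm closed $\lambda$-norming subspace. Suppose that there are a map $\Phi$ and countable sets $D_F\subseteq N$, for $F\subseteq\Gamma$ finite, such that for every $\Phi$-closed $A$:
\begin{enumerate}[\upshape(a)]
\item there is a bounded operator $P_A$ on $X$ with $P_Ax_\gamma=x_\gamma$ for $\gamma\in A$ and $P_Ax_\gamma=0$ for $\gamma\notin A$;
\item $P_A^*N=\cspan\bigcup\{D_F\colon F\subseteq A\text{ finite}\}$, the closure being in norm.
\end{enumerate}
Then $X$ has an M-basis whose functionals span a norm dense subspace of $N$. In particular, this M-basis is $\lambda$-norming.
\end{lemma}
\begin{proof}
Let $\mathcal Q$ be the set of bounded operators $Q$ on $X$ such that $Q^*N\subseteq N$ and $Qx_\gamma\in\{x_\gamma,0\}$ for all $\gamma$. These are commuting projections. The set $\mathcal Q$ contains every $P_A$ and is stable under products and under $Q\mapsto I-Q$. Call $R\in\mathcal Q$ \emph{good} if there is a biorthogonal system whose vectors have closed span $RX$ and whose functionals have closed span $R^*N$. We show by induction on $|A|$ that $QP_A$ is good for all $Q\in\mathcal Q$ and all $\Phi$-closed $A$. The case $Q=I$, $A=\Gamma$ is the assertion.

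Let $A$ be countable and $R=QP_A$. Then $RX$ and $R^*N$ are separable, and $R^*N$ separates the points of $RX$. Restriction to $RX$ is an isomorphism of $R^*X^*$ onto $(RX)^*$. Hence $R$ is good by Markushevich's theorem, or by linear algebra if $RX$ is finite-dimensional.

If $A$ is uncountable, take a filtration $(A_\xi)_{\xi<\kappa}$, where $\kappa=|A|$, and put $A_\kappa=A$. The projections
$$R_{-1}=QP_{A_0},\qquad R_\xi=Q(I-P_{A_\xi})P_{A_{\xi+1}}\quad(\xi<\kappa)$$
are good by the inductive hypothesis. The product of any two distinct ones is $0$, so the union of the corresponding systems is biorthogonal. By induction on $\eta\leq\kappa$, the systems with index $-1\leq\xi<\eta$ have closed spans $QP_{A_\eta}X$ and $Q^*P_{A_\eta}^*N$. Indeed, at successors we use $QP_{A_{\xi+1}}=QP_{A_\xi}+R_\xi$. At a limit $\eta$, conditions (a) and (b) show that $\bigcup_{\xi<\eta}P_{A_\xi}X$ is dense in $P_{A_\eta}X$ and that $\bigcup_{\xi<\eta}P_{A_\xi}^*N$ is dense in $P_{A_\eta}^*N$. Taking $\eta=\kappa$ completes the proof.
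\end{proof}

\section{Embeddings of \texorpdfstring{$C([0,\omega_1])$}{C([0,w1])} and semi-Eberlein compacta}\label{sec: omega1}
Here we prove Theorem \ref{th: A}. We work with the hyperplane $C_0([0,\omega_1))$ of functions that vanish at $\omega_1$, whose dual consists of the countably supported measures on $[0,\omega_1)$. The last step uses Alexandrov's staircase function, as do \cite{AP} and \cite{RS}. In those papers the relevant measures are combinations of a point-countable family, which splits along a closed unbounded set. No such family is available to us, and the two claims below take its place. A topological precedent is the theorem of \cite{KL} that semi-Eberlein compacta have no P-points.

\begin{proof}[Proof of Theorem \ref{th: A}]
Let $K\subseteq[-1,1]^\Gamma$ be compact with $D=K\cap c_0(\Gamma)$ dense, and let $T\colon C_0([0,\omega_1))\to C(K)$ be a bounded operator. We show that $T$ is not bounded below. For $x\in K$ and $\alpha<\omega_1$ put
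$$\mu_x=T^*\delta_x,\qquad g_\alpha(x)=\mu_x([0,\alpha]),\qquad g(x)=\mu_x([0,\omega_1)).$$
Then $\|\mu_x\|\leq\|T\|$. The function $g_\alpha=T\bone_{[0,\alpha]}$ is continuous, so it depends on countably many coordinates. With $\Phi$ from Lemma \ref{lem: retraction}, choose a continuous increasing chain $(A_\alpha)_{\alpha<\omega_1}$ of countable $\Phi$-closed sets such that $g_\alpha$ depends only on the coordinates in $A_{\alpha+1}$. Let $r_\alpha x=x\cut_{A_\alpha}$ and $K_\alpha=r_\alpha(K)$. The sets $K_\alpha$ form an increasing chain of metrisable compact subsets of $K$. Moreover, $r_\alpha(D)\subseteq D$, and $g_\alpha\circ r_\delta=g_\alpha$ for $\alpha<\delta$.

Fix $\alpha$, and let $\sigma(\alpha)<\omega_1$ bound the supports of the measures $\mu_x$, for $x$ in a countable dense subset of $K_\alpha$. The functions $g_\beta$ with $\beta\geq\sigma(\alpha)$ agree on that subset, hence on $K_\alpha$. For each $x$ we have $g_\beta(x)=g(x)$ when $\beta$ is large. Therefore
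\begin{equation}\label{eq: sigma}
g=g_\beta\ \text{ on }K_\alpha\qquad(\beta\geq\sigma(\alpha)).
\end{equation}
In particular, $g$ is continuous on every $K_\alpha$.

\begin{claim}\label{cl: stable}
There is $\delta_0<\omega_1$ such that $g\circ r_\delta=g\circ r_{\delta_0}$ for all $\delta\geq\delta_0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl: stable}]\renewcommand\qedsymbol{$\square$}
It suffices to find, for each $\e>0$, some $\eta$ with $|g\circ r_\delta-g\circ r_\eta|\leq\e$ for all $\delta\geq\eta$. Indeed, the supremum of such ordinals for $\e=1,\frac12,\frac13,\dots$ will then do. If this fails for some $\e$, we get $\eta_0<\eta_1<\dots$ and $x_n\in K$ with
$$|g(r_{\eta_{n+1}}x_n)-g(r_{\eta_n}x_n)|>\e.$$
Let $\eta=\sup_n\eta_n$. The points $r_{\eta_{n+1}}x_n$ and $r_{\eta_n}x_n$ lie in $K_\eta$, and their difference tends to $0$ in each coordinate. This contradicts the uniform continuity of $g$ on $K_\eta$.
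\end{proof}

\begin{claim}\label{cl: club}
There is a closed unbounded set $C\subseteq\omega_1$ of limit ordinals such that $\mu_y([\delta,\omega_1))=0$ whenever $\delta\in C$ and $y\in D\cap K_\delta$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl: club}]\renewcommand\qedsymbol{$\square$}
The limit ordinals $\delta$ that are closed under $\sigma$ form a closed unbounded set. For such $\delta$, \eqref{eq: sigma} gives $g=g_\delta$ on the dense subset $\bigcup_{\alpha<\delta}K_\alpha$ of $K_\delta$, hence on $K_\delta$. In other words, $\mu_y((\delta,\omega_1))=0$ for $y\in K_\delta$.

So, if the claim fails, there are $\e>0$, a stationary set $S$ of limit ordinals, and points $y_\delta\in D\cap K_\delta$ with $|\mu_{y_\delta}(\{\delta\})|>2\e$ for $\delta\in S$. For each $\delta\in S$ choose $\alpha_\delta<\delta$ with
\begin{equation}\label{eq: small}
|\mu_{y_\delta}|((\alpha_\delta,\delta))<\e.
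\end{equation}
The continuous function $y\mapsto\mu_y((\alpha_\delta,\delta])$ has modulus greater than $\e$ at $y_\delta$. Thus there is $m_\delta\in\N$ such that
\begin{equation}\label{eq: large}
|\mu_y((\alpha_\delta,\delta])|>\e\qquad\text{whenever }y\in K\text{ and }\|y-y_\delta\|_\infty<2/m_\delta.
\end{equation}
As $y_\delta\in c_0(\Gamma)$, there is a finitely supported $q_\delta\in\Q^\Gamma$ with $\supp q_\delta\subseteq A_\delta$ and $\|y_\delta-q_\delta\|_\infty<1/m_\delta$. Its support lies in $A_{\beta_\delta}$ for some $\beta_\delta<\delta$.

By Fodor's lemma, $\alpha_\delta$ and $\beta_\delta$ are constant on a stationary set. On that set there are only countably many possibilities for $(m_\delta,q_\delta)$. Hence there are $\delta<\delta'$ in $S$ that share the same $\alpha$, $m$, and $q$. Then $\|y_{\delta'}-y_\delta\|_\infty<2/m$, so \eqref{eq: large} gives $|\mu_{y_{\delta'}}((\alpha,\delta])|>\e$. This contradicts \eqref{eq: small} for $\delta'$.
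\end{proof}

Let $x\in D$ and $\delta\in C$ with $\delta\geq\delta_0$. By the two claims,
$$\mu_x([0,\delta))=\lim_{\alpha\nearrow\delta}g_\alpha(x)=\lim_{\alpha\nearrow\delta}g_\alpha(r_\delta x)=\mu_{r_\delta x}([0,\delta))=g(r_\delta x)=g(r_{\delta_0}x).$$
The right-hand side does not depend on $\delta$. Now fix $n\in\N$, take $\delta_1<\dots<\delta_{2n}$ in $C$ above $\delta_0$, and let
$$z_n=\frac1n\sum_{i=1}^n\bone_{(\delta_i,\delta_{n+i}]}\in C_0([0,\omega_1)).$$
We have $\|z_n\|=z_n(\delta_{n+1})=1$. For $x\in D$ we know that $\mu_x([\delta_i,\delta_{n+i}))=0$, so
$$|(Tz_n)(x)|=\frac1n\Big|\sum_{i=1}^n\big(\mu_x(\{\delta_{n+i}\})-\mu_x(\{\delta_i\})\big)\Big|\leq\frac{\|T\|}{n}.$$
Since $D$ is dense, $\|Tz_n\|\leq\|T\|/n$.
\end{proof}

If $(B_{X^*},w^*)$ is a continuous image of $K$, then $X$ embeds in $C(K)$. Likewise, $C([0,\omega_1])$ embeds in $C(L)$ when $L$ maps continuously onto $[0,\omega_1]$. This yields the following extension of \cite[Theorem B]{RS}, where examples of such $L$ can be found.

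\begin{corollary}
If $[0,\omega_1]$ is a continuous image of a compactum $L$, then $C(L)$ embeds in no Banach space whose dual ball is a continuous image of a semi-Eberlein compactum.
\end{corollary}

\section{Norming M-bases in Asplund spaces and Godefroy's problem}\label{sec: Asplund}
An Asplund space with a weakly null generating family has a shrinking M-basis \cite[Theorem 6.3]{HMVZ}. We prove a version of this fact in which the family is only required to be null on a norming subspace, and we deduce Theorem \ref{th: B}. The Asplund property enters through the following lemma. It isolates the derivation behind the Jayne--Rogers selector \cite{JR}, which Fabian \cite{Fabian} introduced in this circle of problems.

\begin{lemma}\label{lem: top}
Let $K$ be a compactum fragmented by a metric, and let $\e>0$. One can assign to each nonempty closed $V\subseteq K$ a nonempty set $V^\e\subseteq V$ of diameter at most $\e$, with the following property. If $\mathcal V$ is a downward directed family of nonempty closed sets and $Z=\bigcap\mathcal V$, then $Z^\e\subseteq V^\e$ for some $V\in\mathcal V$.
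\end{lemma}
\begin{proof}
Let $K_0=K$. If $K_\xi\neq\emptyset$, obtain $K_{\xi+1}$ by removing from it a nonempty relatively open set of diameter at most $\e$. Take intersections at limit ordinals. By compactness, for each nonempty closed $V$ there is a last $\xi$ with $V\cap K_\xi\neq\emptyset$. Put $V^\e=V\cap K_\xi$; this is a subset of $K_\xi\setminus K_{\xi+1}$.

If $\xi$ is the ordinal associated with $Z$, then $Z$ misses $K_{\xi+1}$. By compactness, so does some $V\in\mathcal V$. Hence $V^\e=V\cap K_\xi\supseteq Z^\e$.
\end{proof}

\begin{theorem}\label{th: Asplund}
An Asplund space $X$ has a $\lambda$-norming M-basis if and only if it has a generating family $\{x_\gamma\}_{\gamma\in\Gamma}$ such that the subspace
$$N=\{\p\in X^*\colon \ev\p\in c_0(\Gamma)\}$$
is $\lambda$-norming.
\end{theorem}
\begin{proof}
For the necessity, take the normalised vectors of the M-basis. For the sufficiency, we check the hypotheses of Lemma \ref{lem: basis}. The subspace $N$ is norm closed, since $\ev$ is bounded.

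Apply Lemma \ref{lem: retraction} to $\ev(K_N)$ to get a map $\Phi_0$. Let $A$ be $\Phi_0$-closed and let $x=\sum a_\gamma x_\gamma$ be a finite linear combination. For each $\p\in K_N$ there is $\psi\in K_N$ with $\ev\psi=(\ev\p)\cut_A$, and then
$$\Big|\Big\langle\p,\sum_{\gamma\in A}a_\gamma x_\gamma\Big\rangle\Big|=|\langle\psi,x\rangle|\leq\|x\|.$$
So the operator $P_A$ in (a) is well defined and $\|P_A\|\leq1/\lambda$. As $\ev(P_A^*\p)=(\ev\p)\cut_A$, we have
\begin{equation}\label{eq: range}
P_A^*N=\{\p\in N\colon\supp\p\subseteq A\}.
\end{equation}

We use Lemma \ref{lem: top} for $K_N$ and the dual norm. For finitely supported $q\in\Q^\Gamma$ and $m\in\N$, consider the $w^*$-closed set
$$V(q,m)=\{\p\in K_N\colon\|\ev\p-q\|_\infty\leq1/m\}.$$
For each $k\in\N$ such that $V(q,m)^{1/k}$ is defined and meets $N$, pick a point $d(q,m,k)$ in $V(q,m)^{1/k}\cap N$. For finite $F\subseteq\Gamma$, let $D_F$ be the countable set of all chosen points with $\supp q\subseteq F$, and let
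$$\Phi(F)=\Phi_0(F)\cup\bigcup_{d\in D_F}\supp d.$$

Let $A$ be $\Phi$-closed. By \eqref{eq: range}, $P_A^*N$ is a closed subspace that contains $D_F$ for all finite $F\subseteq A$. Conversely, take $\p\in P_A^*N$ with $\|\p\|\leq1$, and take $k\in\N$. The vector $\ev\p$ belongs to $c_0(\Gamma)$ and is supported in $A$. Therefore the sets $V(q,m)$ with $\supp q\subseteq A$ and $\|\ev\p-q\|_\infty<1/m$ form a downward directed family with intersection $\{\p\}$. By Lemma \ref{lem: top}, one of them satisfies $\p\in V(q,m)^{1/k}$. Then $d(q,m,k)$ is defined, it belongs to $D_{\supp q}$, and it is within $1/k$ of $\p$ in norm. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: B}]
Let $K$ be scattered and semi-Eberlein. After rescaling, $K\subseteq[-\frac12,\frac12]^\Gamma$ and $K\cap c_0(\Gamma)$ is dense in $K$. The monomials in the coordinates, including the constant $1$, form a generating family of $C(K)$, by the Stone--Weierstrass theorem.

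Let $x\in K\cap c_0(\Gamma)$ and $0<\e<1$. A monomial of modulus at least $\e$ at $x$ has degree at most $\log_2(1/\e)$, and it involves only coordinates $\gamma$ with $|x(\gamma)|\geq\e$. There are finitely many such monomials. Thus $\delta_x$ belongs to the subspace $N$ of Theorem \ref{th: Asplund}, which is therefore $1$-norming. As $C(K)$ is Asplund, it has a $1$-norming M-basis.

Conversely, let $\{e_\gamma;\p_\gamma\}_{\gamma\in\Gamma}$ be a $1$-norming M-basis of $C(K)$ with $\|e_\gamma\|=1$. The map $x\mapsto\ev\delta_x$ embeds $K$ in $[-1,1]^\Gamma$. Let $x$ be an isolated point and $\e>0$. Norming the function $\bone_{\{x\}}$, we find $\mu\in\Span\{\p_\gamma\}$ with $\|\mu\|\leq1$ and $\mu(\{x\})>1-\e$. Then $\|\mu-\delta_x\|<2\e$ and $\ev\mu$ is finitely supported. Hence $\ev\delta_x\in c_0(\Gamma)$. The isolated points are dense, so $K$ is semi-Eberlein.

The last assertion now follows from Theorem \ref{th: HRST}.
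\end{proof}

For $\Kr$ there is also a direct argument, which adapts the basis built for adequate compacta in \cite[\S5]{HRST}.

\begin{example}\label{ex: Kr}
In \cite[\S3]{HRST}, the family $\Fr$ consists of the sets $F_n(\alpha)=\{\xi\leq\alpha\colon\varrho(\xi,\alpha)\leq n\}$, for $n<\omega$ and $\alpha<\omega_1$. Here $F_0(\alpha)=\{\alpha\}$ and, for $\eta<\xi<\alpha$,
$$\varrho(\eta,\alpha)\leq\max\{\varrho(\eta,\xi),\varrho(\xi,\alpha)\},\qquad\varrho(\eta,\xi)\leq\max\{\varrho(\eta,\alpha),\varrho(\xi,\alpha)\}.$$
These inequalities give $F_n(\alpha)\cap[0,\xi]=F_n(\xi)$ whenever $\xi\in F_n(\alpha)$. So, if $F_n(\alpha)\cap F_m(\beta)$ has largest element $\xi$, it equals $F_{\min\{n,m\}}(\xi)$. Hence $\mathcal F=\Fr\cup\{\emptyset\}$ is closed under intersections.

For $A\in\mathcal F$, let $f_A\in C(\Kr)$ be the indicator function of $\{B\in\Kr\colon A\subseteq B\}$. Define the measures $\mu_A$ recursively by
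$$\delta_A=\sum_{B\in\mathcal F,\ B\subseteq A}\mu_B.$$
Induction on $|A|$ shows that $\{f_A;\mu_A\}_{A\in\mathcal F}$ is biorthogonal. The span of the functionals contains every $\delta_A$ with $A\in\mathcal F$, so it is $1$-norming. If no member of $\mathcal F$ contains $A\cup B$, then $f_Af_B=0$. Otherwise $f_Af_B=f_E$, where $E$ is the least such member. Both identities need only be checked on the dense set $\mathcal F$. Thus $\Span\{f_A\}$ is a unital algebra that separates points, and the system is a $1$-norming M-basis of $C(\Kr)$.
\end{example}

\section{Weakly compact generation, quotients, and closed subsets}\label{sec: quotients}
This section contains the proof of Theorem \ref{th: C}. The least number of weakly compact sets needed to generate a Banach space was studied by Avil\'es \cite{Aviles}. Our main task is to show that it is at most $\omega_1$ for Asplund Plichko spaces of arbitrary density. The splitting of a stationary set in Claim \ref{cl: support} is modelled on the work of Baumgartner and Taylor \cite{BT} on closed unbounded families of countable subsets of $\omega_2$.

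\begin{proposition}\label{prop: omega1}
Let $X$ be an Asplund space and let $\{x_\gamma\}_{\gamma\in\Gamma}$ be a generating family for which the countably supported functionals form a norming subspace $N$. Then $\Gamma$ can be partitioned into sets $\Gamma_\alpha$, $\alpha<\omega_1$, such that each $\{x_\gamma\}_{\gamma\in\Gamma_\alpha}$ is weakly null.
\end{proposition}
\begin{proof}
Let $K=\ev(K_N)\subseteq[-1,1]^\Gamma$. The countably supported points are dense in $K$, and $\|\cdot\|_\infty$ fragments $K$. In this proof, diameters and Lemma \ref{lem: top} refer to that metric.

\begin{claim}\label{cl: support}
Every $x\in K$ satisfies $|\supp x|\leq\omega_1$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl: support}]\renewcommand\qedsymbol{$\square$}
Otherwise we may assume that $\omega_2\subseteq\Gamma$ and that $|x(\gamma)|>\e>0$ for all $\gamma<\omega_2$. Let $S$ be the stationary set of ordinals $\alpha<\omega_2$ of cofinality $\omega$. For $\alpha\in S$, Lemma \ref{lem: retraction} provides a countable $A_\alpha\subseteq\Gamma$ such that $A_\alpha\cap\alpha$ is cofinal in $\alpha$ and $y_\alpha=x\cut_{A_\alpha}\in K$.

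For stationary $S'\subseteq S$, let $P(S')$ be the set of those $y\in K$ such that $\{\alpha\in S'\colon y_\alpha\in U\}$ is stationary for each neighbourhood $U$ of $y$. By compactness, $P(S')\neq\emptyset$. Clearly $P(S')$ is contained both in $P(S)$ and in the closure of $\{y_\alpha\colon\alpha\in S'\}$. By fragmentability, some point of $P(S)$ has a closed neighbourhood $V$ such that $V\cap P(S)$ has diameter at most $\e$. The set $S_0=\{\alpha\in S\colon y_\alpha\in V\}$ is stationary, and $P(S_0)\subseteq V\cap P(S)$.

Let $Z$ be the set of those $\gamma<\omega_2$ for which $\{\alpha\in S_0\colon\gamma\in A_\alpha\}$ is stationary. It is unbounded in $\omega_2$: given $\beta$, pick a point of $A_\alpha\cap(\beta,\alpha)$ for each $\alpha\in S_0$ above $\beta$, and apply Fodor's lemma. Take $Z_0\subseteq Z$ of cardinality $\omega_1$. No $A_\alpha$ contains $Z_0$, and a union of $\omega_1$ non-stationary subsets of $\omega_2$ is non-stationary. So there is $\gamma\in Z_0$ for which both
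$$S_1=\{\alpha\in S_0\colon\gamma\in A_\alpha\}\qquad\text{and}\qquad S_2=\{\alpha\in S_0\colon\gamma\notin A_\alpha\}$$
are stationary. The coordinate $\gamma$ equals $x(\gamma)$ on $P(S_1)$ and $0$ on $P(S_2)$. Both sets are contained in $P(S_0)$, whose diameter is at most $\e$, a contradiction.
\end{proof}

For finite $F\subseteq\Gamma$, let $\mathcal V_F$ be the countable family of all nonempty sets of the form
$$\{y\in K\colon a_\gamma\leq y(\gamma)\leq b_\gamma\text{ for }\gamma\in F\}\qquad(a_\gamma,b_\gamma\in\Q).$$
For each such set $V$ and each $k\in\N$ choose $d(V,k)\in V^{1/k}$. Let $\Psi(F)$ be the union of the supports of the points $d(V,k)$ with $V\in\mathcal V_F$ and $k\in\N$. By Claim \ref{cl: support}, $|\Psi(F)|\leq\omega_1$.

\begin{claim}\label{cl: null}
If $B_0\subseteq B_1\subseteq\dots$ are $\Psi$-closed and $\gamma_n\in B_{n+1}\setminus B_n$, then $x(\gamma_n)\to0$ for every $x\in K$.
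\end{claim}
\begin{proof}[Proof of Claim \ref{cl: null}]\renewcommand\qedsymbol{$\square$}
Fix $k\in\N$ and put $B=\bigcup_nB_n$. The sets $V\in\mathcal V_F$ with $x\in V$ and $F\subseteq B$ finite form a downward directed family. Its intersection is $Z=\{y\in K\colon y\cut_B=x\cut_B\}$. By Lemma \ref{lem: top}, $Z^{1/k}\subseteq V^{1/k}$ for one such $V\in\mathcal V_F$. Hence $d=d(V,k)$ satisfies $|d(\gamma)-x(\gamma)|\leq1/k$ for all $\gamma\in B$. For large $n$ we have $F\subseteq B_n$, so $\supp d\subseteq B_n$. Then $d(\gamma_n)=0$ and $|x(\gamma_n)|\leq1/k$.
\end{proof}

By induction on $|A|$, we now construct for each $\Psi$-closed $A$ a map $c_A\colon A\to\omega_1$ such that the restriction of each $x\in K$ to each fibre of $c_A$ belongs to $c_0$. If $|A|\leq\omega_1$, any injection will do. Otherwise take a filtration $(A_\xi)$ of $A$. For $\gamma\in A$, let $\xi(\gamma)$ be the least $\xi$ with $\gamma\in A_\xi$, and put $c_A(\gamma)=c_{A_{\xi(\gamma)}}(\gamma)$.

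Suppose that $x\in K$ and that $|x(\gamma)|\geq\e>0$ on an infinite subset $W$ of a fibre of $c_A$. By the inductive hypothesis, $\gamma\mapsto\xi(\gamma)$ is finite-to-one on $W$. So $W$ contains a sequence along which $\xi(\gamma)$ is strictly increasing, contrary to Claim \ref{cl: null}.

Finally, $K_N$ contains a multiple of $B_{X^*}$, so the fibres of $c_\Gamma$ form the required partition.
\end{proof}

For the opposite direction we use a vector-valued form of the construction in \cite[\S4]{HRST}, which is the case $Y=\R$.

\begin{proof}[Proof of Theorem \ref{th: C}]
The implication (i)$\implies$(ii) is clear. Proposition \ref{prop: omega1} gives (ii)$\implies$(iii), because both properties in (iii) pass to quotients.

(iii)$\implies$(i): Let $Y$ be generated by weakly compact sets $W_\alpha$, $\alpha<\omega_1$. The subspaces $Y_\alpha=\cspan\bigcup_{\beta\leq\alpha}W_\beta$ are WCG and their union is $Y$. Fix a weakly null generating family $\{y_{\alpha,i}\}_{i\in I_\alpha}$ of $Y_\alpha$. Let $u_\alpha\in C(\Kr)$ be the indicator function of $\{A\in\Kr\colon\alpha\in A\}$, and put
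$$X=\cspan\{u_\alpha y_{\alpha,i}\colon\alpha<\omega_1,\ i\in I_\alpha\}\subseteq C(\Kr,Y).$$

A separable subspace of $C(\Kr,Y)$ embeds in $C(H,Z)$, for some separable subspace $Z$ of $Y$ and some metrisable continuous image $H$ of $\Kr$. As $H$ is countable and $Y$ is Asplund, $C(H,Z)^*=\ell_1(H,Z^*)$ is separable. Hence $X$ is Asplund.

The functionals $f\mapsto\langle y^*,f(F)\rangle$, with $F\in\Fr$ and $y^*\in B_{Y^*}$, determine the norm of $X$. Each of them vanishes on $u_\alpha y_{\alpha,i}$ unless $\alpha$ is in the finite set $F$, so its values on the generating family belong to $c_0$. By Theorem \ref{th: Asplund}, $X$ has a $1$-norming M-basis.

Evaluation at the point $[0,\omega_1)\in\Kr$ is a contraction from $X$ to $Y$. For $y\in Y_\alpha$, it maps the vector $u_\alpha y\in X$, of norm $\|y\|$, to $y$. Thus it maps $B_X$ onto $B_Y$, which proves (i).\smallskip

We turn to compacta. Suppose that $K$ is scattered and that $C(K)$ has a norming M-basis with normalised vectors $\{e_\gamma\}_{\gamma\in\Gamma}$. Let $(\Gamma_\alpha)_{\alpha<\omega_1}$ be as in Proposition \ref{prop: omega1}. The maps $x\mapsto(e_\gamma(x))_{\gamma\in\Gamma_\alpha}$ send $K$ onto pointwise compact subsets of $c_0(\Gamma_\alpha)$, and together they separate points. So $K$, and each of its closed subsets, embeds in a product of $\omega_1$ Eberlein compacta.

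Conversely, let $L$ be a scattered compact subset of such a product. We may assume that $L\subseteq[-1,1]^\Gamma$, where $\Gamma$ is a disjoint union of sets $\Gamma_\alpha$, $\alpha<\omega_1$, and that $x\cut_{\Gamma_\alpha}\in c_0(\Gamma)$ for all $x\in L$ and all $\alpha$. The map
$$L\times\Kr\to[-1,1]^\Gamma,\qquad(x,A)\mapsto x\cut_{\bigcup_{\alpha\in A}\Gamma_\alpha},$$
is continuous, so its range $K$ is a scattered compactum. Taking $A=[0,\omega_1)$ shows that $L\subseteq K$. The image of the dense set $L\times\Fr$ lies in $c_0(\Gamma)$. Therefore $K$ is semi-Eberlein, and $C(K)$ has a $1$-norming M-basis by Theorem \ref{th: B}.
\end{proof}

\begin{corollary}
Every Asplund space of density at most $\omega_1$ is a quotient of an Asplund space with a $1$-norming M-basis. Every scattered compactum of weight at most $\omega_1$ embeds in a scattered $K$ such that $C(K)$ has a $1$-norming M-basis. Neither statement holds with $\omega_2$ in place of $\omega_1$.
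\end{corollary}
\begin{proof}
The positive statements are immediate from Theorem \ref{th: C}. If either held for $\omega_2$, then $C([0,\omega_2])$ would be generated by $\omega_1$ weakly compact sets, hence by $\omega_1$ weakly null families. Evaluating these gives a continuous injection $h\colon[0,\omega_2]\to\R^\Gamma$ with $|\supp h(\alpha)|\leq\omega_1$ for all $\alpha$. After a translation $h(\omega_2)=0$, so each coordinate of $h$ is eventually $0$.

For each limit $\alpha<\omega_2$ choose $\gamma_\alpha\in\supp h(\alpha)$ and then, by continuity, $\beta_\alpha<\alpha$ with $\gamma_\alpha\in\supp h(\beta_\alpha)$. By Fodor's lemma, $\beta_\alpha$ takes a single value $\beta$ for $\omega_2$ many $\alpha$. As $|\supp h(\beta)|\leq\omega_1$, a single $\gamma$ equals $\gamma_\alpha$ for unboundedly many $\alpha$. That coordinate is not eventually $0$, a contradiction.
\end{proof}

\section{Norming constants for compact trees}\label{sec: trees}
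We follow the conventions of \cite[\S5]{RS}. A \emph{compact tree} is a tree $T$ with a single root $0_T$ in which every chain has a supremum. We write $\hat t=\{s\colon s\leq t\}$ and $V_t=\{s\colon s\geq t\}$. The set $I(T)$ consists of the root and of the nodes on successor levels; the other nodes are \emph{limit nodes}. The \emph{coarse wedge topology} is generated by the sets $V_s$, $s\in I(T)$, and their complements, and it is compact Hausdorff.

A limit node $b$ is the limit of its predecessors in $I(T)$, and $V_b$ is the intersection of the corresponding sets $V_s$. In particular, $I(T)$ is dense. By the Stone--Weierstrass theorem, $\{\bone_{V_s}\}_{s\in I(T)}$ is a generating family of $C(T)$.

\begin{definition}
Let $\Lambda(T)$ be the set of limit nodes that are not maximal in $T$. A set $G\subseteq\Lambda(T)$ is \emph{negligible} if there is a map $\pi\colon G\to T$ with countable fibres such that $\pi(t)<t$ for all $t\in G$. We denote by $n(T)$ the least $n<\omega$ for which there is a negligible $G$ such that all chains in $\Lambda(T)\setminus G$ have at most $n$ elements. If there is no such $n$, we set $n(T)=\infty$.
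\end{definition}

If $T$ has a node on level $\omega_1$, then $n(T)=\infty$, by Fodor's lemma applied to the predecessors of that node. If it has none, then every chain is countable, because chains have suprema. Theorem \ref{th: D} follows at once from the next two propositions.

\begin{proposition}\label{prop: upper}
Let $J\colon C(T)\to X$ be an isomorphic embedding, where $X$ has a $\lambda$-norming M-basis. Then $2n(T)+1\leq\|J\|\,\|J^{-1}\|/\lambda$.
\end{proposition}
\begin{proof}
If $T$ had a node on level $\omega_1$, it would map continuously onto $[0,\omega_1]$ by \cite[Lemma 5.1]{RS}, contrary to Theorem \ref{th: A}. So all chains are countable. Let $\{e_\gamma;\p_\gamma\}_{\gamma\in\Gamma}$ be the M-basis, put $\mu_\gamma=J^*\p_\gamma$, and define
$$G=\{b\in\Lambda(T)\colon\mu_\gamma(V_b)\neq0\text{ for some }\gamma\in\Gamma\}.$$

\begin{claim}\label{cl: negligible}
The set $G$ is negligible.
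\end{claim}
\begin{proof}[Proof of Claim \ref{cl: negligible}]\renewcommand\qedsymbol{$\square$}
For $s\in I(T)$, the set $\Gamma_s=\{\gamma\colon\mu_\gamma(V_s)\neq0\}$ is countable, since $J\bone_{V_s}$ lies in the closed span of countably many $e_\gamma$. For each $\gamma$, the set $S_\gamma=\{t\in T\colon|\mu_\gamma|(V_t)>0\}$ is countable too. Indeed, incomparable nodes have disjoint cones, so antichains in $\{t\colon|\mu_\gamma|(V_t)>\e\}$ have at most $\|\mu_\gamma\|/\e$ elements. That set is therefore a finite union of chains.

Let $b\in G$ and choose $\gamma$ with $\mu_\gamma(V_b)\neq0$. The set $V_b$ is the intersection of a decreasing sequence of sets $V_s$, with $s\in I(T)$ and $s<b$. So $\gamma\in\Gamma_s$ for one such $s$, which we call $\pi(b)$. Each fibre $\pi^{-1}(s)$ is contained in the countable set $\bigcup_{\gamma\in\Gamma_s}S_\gamma$.
\end{proof}

Let $b_1<\dots<b_n$ be a chain in $\Lambda(T)\setminus G$, with $n\geq0$. Choose an immediate successor $s_i$ of each $b_i$, with $s_i<b_{i+1}$ when $i<n$. Consider
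$$f=1+2\sum_{i=1}^n\bone_{V_{s_i}},\qquad h=f-2\sum_{i=1}^n\bone_{V_{b_i}}=1-2\sum_{i=1}^n\bone_{V_{b_i}\setminus V_{s_i}}.$$
Then $f\in C(T)$ and $\|f\|=2n+1$. The sets $V_{b_i}\setminus V_{s_i}$ are pairwise disjoint, so the Borel function $h$ has modulus $1$ everywhere. For $\p\in\Span\{\p_\gamma\}$, the measure $\mu=J^*\p$ satisfies $\mu(V_{b_i})=0$ for each $i$. Hence
$$|\langle\p,Jf\rangle|=\Big|\int h\,d\mu\Big|\leq\|J\|\,\|\p\|.$$
It follows that $\lambda(2n+1)\leq\lambda\|J^{-1}\|\,\|Jf\|\leq\|J^{-1}\|\,\|J\|$. By Claim \ref{cl: negligible}, the same bound holds for $n(T)$.
\end{proof}

\begin{proposition}\label{prop: lower}
If $n=n(T)$ is finite, then $C(T)$ has a $\frac1{2n+1}$-norming M-basis.
\end{proposition}
\begin{proof}
All chains in $T$ are countable. Fix $G$ and $\pi$ such that chains in $B=\Lambda(T)\setminus G$ have at most $n$ elements. Let $\Gamma=I(T)\cup\Lambda(T)$, a downward closed subset of $T$. For $t\in\Gamma\setminus B$, let $b(t)$ be the largest predecessor of $t$ in $B$, if there is one. Put
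$$\nu_t=\begin{cases}\delta_t-\delta_{b(t)}&\text{if }b(t)\text{ exists},\\ \delta_t&\text{otherwise},\end{cases}\qquad\qquad N=\cspan\{\nu_t\colon t\in\Gamma\setminus B\}.$$

We first check that $N$ is $\frac1{2n+1}$-norming. Let $f\in C(T)$ satisfy $|\langle\nu,f\rangle|\leq\|\nu\|$ for all $\nu\in N$. We show by induction on $k$ that $|f(t)|\leq2k+1$ whenever $t\in I(T)$ has exactly $k$ predecessors in $B$. For $k=0$ this holds because $\delta_t\in N$. For $k\geq1$, the node $b(t)$ is a limit of elements of $I(T)$ with $k-1$ predecessors in $B$. So $|f(b(t))|\leq2k-1$, while $|f(t)-f(b(t))|\leq2$. As $I(T)$ is dense, $\|f\|\leq2n+1$.

We now apply Lemma \ref{lem: basis}, with $x_t=\bone_{V_t}$ for $t\in I(T)$ and $x_t=0$ for $t\in\Lambda(T)$. For finite $F\subseteq\Gamma$ put
$$\Phi(F)=\{0_T\}\cup\bigcup_{t\in F}\big(\hat t\cup\pi^{-1}(t)\big),\qquad D_F=\{\nu_t\colon t\in F\setminus B\}.$$
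Let $A$ be $\Phi$-closed. For $t\in T$, the set $\hat t\cap A$ is a nonempty initial segment of $\hat t$; let $r(t)$ be its supremum. For $s\in I(T)$ we have $s\leq r(t)$ if and only if $s\in\hat t\cap A$. Thus $r^{-1}(V_s)$ is $V_s$ when $s\in A$ and is empty otherwise. So $r$ is continuous and $P_Af=f\circ r$ satisfies (a).

To verify (b), note that $P_A^*\delta_t=\delta_{r(t)}$, so $P_A^*\nu_t=\nu_t$ for $t\in A\setminus B$. Now take any $t\in\Gamma\setminus B$ and let $u=r(t)$. There are two cases.
\begin{itemize}
\item Suppose that $b(t)$ exists and $u\leq b(t)$. Then $r(b(t))=u$, so $P_A^*\nu_t=0$.
\item Otherwise $u\in\Gamma\setminus B$, and $u$ has the same predecessors in $B$ as $t$. All predecessors of $u$ belong to $A$, so $P_A^*\nu_t=\nu_u$. Moreover, $u\in A$. We saw this above when $u\in I(T)$. If instead $u\in G$, it follows from $\pi(u)\in A$ and the definition of $\Phi$.
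\end{itemize}
Consequently $P_A^*N=\cspan\{\nu_u\colon u\in A\setminus B\}$, which is (b).
\end{proof}

\begin{example}\label{ex: dyadic}
For a countable limit ordinal $\eta$, let $T_\eta$ be the tree of all $0$--$1$ sequences of length at most $\eta$, ordered by extension. It is Eberlein: if $k\colon[0,\eta]\to\N$ is injective and $|s|$ denotes the length of $s$, then $t\mapsto(\bone_{V_s}(t)/k(|s|))_{s\in I(T_\eta)}$ embeds it in $c_0(I(T_\eta))$.

Let $G\subseteq\Lambda(T_\eta)$ be negligible and let $s$ have length $\omega\cdot j$, where $\omega\cdot(j+1)<\eta$. The extensions of $s$ of length $\omega\cdot(j+1)$ are uncountably many, but altogether they have only countably many predecessors. So one of them is outside $G$. Starting from the root and iterating, we obtain
$$n(T_{\omega\cdot(n+1)})=n\quad(n<\omega),\qquad n(T_{\omega^2})=\infty.$$
Hence every constant $1,\frac13,\frac15,\dots$ is optimal for some tree. The space $C(T_{\omega^2})$ embeds in no space with a norming M-basis, although $T_{\omega^2}$ is Eberlein and so falls under Theorem \ref{th: A}. That $C(K)$ may lack a norming M-basis for an Eberlein $K$ is H\'ajek's theorem \cite{Hajek}, which we recover here.
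\end{example}

Theorem \ref{th: Asplund} characterises the Asplund spaces with a norming M-basis in linear terms. We have obtained a purely topological criterion only for scattered compacta with $\lambda=1$ and for trees. In particular, we do not know the answer to the following question.

\begin{problem}
Does an Asplund space with a semi-Eberlein dual ball have a norming M-basis?
\end{problem}

\end{document}
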